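\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\HL}{M_{\rm HL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Endpoint estimates for rough variable kernels]{On the endpoint boundedness of singular integrals with rough variable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega(x,\cdot)$ be homogeneous of degree zero and have mean value zero on $\mathbb S^{d-1}$ ($d\ge2$), and consider the singular integral with variable kernel
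$$T_\Omega f(x)={\rm p.\,v.}\int_{\mathbb R^d}\frac{\Omega(x,y)}{|y|^d}f(x-y)\,dy.$$
For $1<p<d$, a uniform $L^r(\mathbb S^{d-1})$ bound on $\Omega(x,\cdot)$ ceases to imply $L^p$ boundedness at the Calder\'on-Zygmund exponent $r=(d-1)p'/d$. We prove that at this exponent $T_\Omega$ and its maximal truncation are of weak type $(p,p)$. More precisely, the Lorentz condition $L^{r,v}(\mathbb S^{d-1})$ is sufficient if and only if $v<p'$. We also obtain the weak type endpoint of the mixed norm inequalities of Christ, Duoandikoetxea and Rubio de Francia for the directional maximal function and the directional Hilbert transform. The proofs rest on the removal of the $\varepsilon$-loss from a single scale estimate. For $p\ge(d+1)/2$ that estimate is supplied by the Kakeya maximal theorem.
\end{abstract}
\maketitle

\section{Introduction}

We study singular integrals with variable kernels under the critical size condition. Let $d\ge2$, and let $d\theta$ be the normalized surface measure on $\Sd$. Let $\Omega(x,y)$ be a measurable function which is homogeneous of degree zero in $y$ and satisfies
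\begin{equation}\label{eq:cancel}
\int_{\Sd}\Omega(x,\theta)\,d\theta=0,\qquad x\in\Rd.
\end{equation}
For a function space $X$ on $\Sd$, we write $\Omega\in L^\infty\times X$ if $\|\Omega\|_{L^\infty\times X}=\sup_x\|\Omega(x,\cdot)\|_X$ is finite. The associated singular integral and its maximal truncation are
\begin{align*}
T_\Omega f(x)&={\rm p.\,v.}\int_{\Rd}\frac{\Omega(x,y)}{|y|^d}f(x-y)\,dy,\\
T^*_\Omega f(x)&=\sup_{0<a<b}\Big|\int_{a<|y|<b}\frac{\Omega(x,y)}{|y|^d}f(x-y)\,dy\Big|.
\end{align*}
The method of rotations relates them to the directional operators
$$Mf(x,\theta)=\sup_{h>0}\frac1h\int_0^h|f(x-t\theta)|\,dt,\qquad Hf(x,\theta)={\rm p.\,v.}\int_{\mathbb R}f(x-t\theta)\frac{dt}t,$$
$$H^*f(x,\theta)=\sup_{0<a<b}\Big|\int_{a<|t|<b}f(x-t\theta)\frac{dt}t\Big|.$$
These are measured in the mixed norm spaces $L^p(X)$ and $L^{p,\infty}(X)$, where the norm of $X$ is taken first, in the variable $\theta$. For $1<p\le d$ the critical exponents are
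$$q_p=\frac{p(d-1)}{d-p},\qquad r_p=q_p'=\frac{d-1}{d}\,p'.$$

In 1955, answering a question of Mihlin, Calder\'on and Zygmund \cite{CZ55} proved that $T_\Omega$ is bounded on $L^2(\Rd)$ if $\Omega\in L^\infty\times L^r$ with $r>2(d-1)/d$. They treated other values of $p$ in \cite{CZ56,CZ78}. The maximal operators were considered by Cowling and Mauceri \cite{CM}, and by Christ, Duoandikoetxea and Rubio de Francia \cite{CDR}. These works contain the following results.

\begin{tha}[\cite{CZ78,CM,CDR}]\
\begin{enumerate}
\item[\rm(i)] If $1<p\le2$, $r>r_p$ and $\Omega\in L^\infty\times L^r$ satisfies \eqref{eq:cancel}, then $T_\Omega$ and $T_\Omega^*$ are bounded on $L^p(\Rd)$.
\item[\rm(ii)] If $1<p\le\max\{2,(d+1)/2\}$ and $q<q_p$, then $M$ is bounded from $L^p(\Rd)$ to $L^p(L^q)$.
\end{enumerate}
\end{tha}

The extension of Theorem A to all $p\le d$ is tied to the Kakeya problem; see the survey \cite{Duo}. For $0<\delta\le1$ and $\omega\in\Sd$, let $f^*_\delta(\omega)$ be the supremum of the averages of $|f|$ over the $\delta$-neighborhoods of unit segments parallel to $\omega$. The Kakeya maximal theorem reads as follows.

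\begin{thb}
For every $\eps>0$, $\|f_\delta^*\|_{L^d(\Sd)}\le C_\eps\delta^{-\eps}\|f\|_{L^d(\Rd)}$.
\end{thb}

For $d=2$ this is due to C\'ordoba \cite{Cor}. In higher dimensions it is very recent. The case $d=3$ is proved in \cite{OAI}. For general $d$ we quote it from \cite[Section 2.2 and (5.2)]{MN}, where it appears with the better bound $C(\log(2/\delta))^{2(d-1)/d}$ and is applied to mixed norm estimates for directional operators and to variable kernels.

The strict inequalities in Theorem A cannot be relaxed. If $f$ is the characteristic function of the unit ball, then $\|Hf(x,\cdot)\|_{L^{q_p}}\approx|x|^{-d/p}$ for large $x$, and this function is not in $L^p$. It does belong to $L^{p,\infty}$, which leaves the following question.

\medskip
\textbf{Question 1:} Let $1<p<d$. Is $T_\Omega$ of weak type $(p,p)$ when $\Omega\in L^\infty\times L^{r_p}$? In particular, for $d\ge3$, does the theorem of \cite{CZ55} have a weak type $(2,2)$ endpoint at $r=2(d-1)/d$?
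\medskip

Our first result gives an affirmative answer and identifies the admissible Lorentz spaces.

\begin{theorem}\label{thm:T}
Let $1<p<d$, $r=r_p$ and $1\le v<p'$. Suppose that $\Omega\in L^\infty\times L^{r,v}$ satisfies \eqref{eq:cancel}. Then for $f\in L^p(\Rd)$ and $\lambda>0$,
\begin{equation}\label{eq:T}
\big|\{x\in\Rd:\,T_\Omega^*f(x)>\lambda\}\big|\lesssim\lambda^{-p}\|\Omega\|^p_{L^\infty\times L^{r,v}}\|f\|_{L^p(\Rd)}^p,
\end{equation}
and the principal value $T_\Omega f$ exists almost everywhere. On the other hand, there is an $\Omega\in L^\infty\times L^{r,p'}$, odd in the second variable, for which $T_\Omega$ is not of weak type $(p,p)$.
\end{theorem}

Since $r_p<p'$, the choice $v=r$ is allowed, so that \eqref{eq:T} holds for $\Omega\in L^\infty\times L^{r_p}$. As a consequence we find the exact growth of the strong type norms near the critical exponent.

\begin{corollary}\label{cor:growth}
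Let $1<p_0<d$ and $r=r_{p_0}$. As $p$ decreases to $p_0$,
$$\sup_\Omega\|T_\Omega\|_{L^p\to L^p}\approx\sup_\Omega\|T^*_\Omega\|_{L^p\to L^p}\approx(p-p_0)^{-1/p_0},$$
where $\Omega$ ranges over the functions satisfying \eqref{eq:cancel} and $\|\Omega\|_{L^\infty\times L^r}\le1$.
\end{corollary}

The same example raises a question about the directional operators themselves.

\medskip
\textbf{Question 2:} Do the mixed norm inequalities for $M$, $H$ and $H^*$ hold in the weak sense on the critical line $q=q_p$?
\medskip

\begin{theorem}\label{thm:H}
Let $1<p<d$, $q=q_p$, and let $G$ be any of the operators $M$, $H$, $H^*$. For $1\le u\le\infty$, the inequality
\begin{equation}\label{eq:H}
\|Gf\|_{L^{p,\infty}(L^{q,u})}\lesssim\|f\|_{L^p(\Rd)}
\end{equation}
holds if and only if $u>p$. In particular, $G$ maps $L^p(\Rd)$ to $L^{p,\infty}(L^q)$.
\end{theorem}

For a bounded set $K$ of positive measure which is star-shaped about the origin, let $e(K)=|K|^{-1}\sup_{y\in K}|y|^d$.

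\begin{corollary}\label{cor:star}
For $1<p<d$, the operator
$$f\mapsto\sup_K\frac{e(K)^{-1/q_p}}{|K|}\int_K|f(x-y)|\,dy,$$
with the supremum over all such sets $K$, is of weak type $(p,p)$.
\end{corollary}

\begin{remark}
The recent preprints \cite{OAI,MN} enter only through Theorem B, and only when $d\ge3$ and $p\ge(d+1)/2$. Thus our results depend on classical estimates alone when $d=2$ or $p<(d+1)/2$. This includes the weak type $(2,2)$ endpoint for $d\ge4$.

In the full range, Theorem B cannot be avoided. For tubes of eccentricity $\delta$, Corollary \ref{cor:star} gives the weak type $(p,p)$ bound $C\delta^{1-d/p}$ for the Nikodym maximal function. Interpolating with $L^\infty$ and letting $p\to d$ gives the critical Nikodym estimate, which is equivalent to Theorem B by \cite{Tao99}.
\end{remark}

\begin{remark}
We claim no novelty for strong type estimates with $q<q_p$, for which we refer to \cite{CZ78,CM,CDR,MN}. We prove the quantitative versions that we need. To our knowledge, \eqref{eq:T} and \eqref{eq:H} are new even for $d=2$ and for $p=2$. We have seen \cite{MN} only in part, and that part does not concern the critical line.
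\end{remark}

Section \ref{sec:single} contains the estimates at a single scale, and in Section \ref{sec:sum} we sum over the scales with an $\eps$-loss. In Section \ref{sec:weak} we remove this loss and prove a weak type estimate for an operator that controls all those above. The theorems and corollaries, including the counterexamples, are proved in Section \ref{sec:proofs}.

We now describe the main difficulty. We split $f$ into atoms of height $2^{md/p}$, $m\ge0$. As in the weak type arguments of Christ \cite{Chr87}, Christ and Rubio de Francia \cite{CR} and Seeger \cite{See}, we group the terms according to the ratio $2^s$ between the scale of the kernel and the size of the atom. The terms with $s\le m$ are supported in an exceptional set. For $s=m+t$, the estimates off the critical line give a factor $2^{-\beta t+\eps(m+t)}$ with $\beta>0$, which cannot be summed in $m$.

Our key observation is that outside a further small set, each point interacts with only $2^{Ct}$ atoms of a given height, and each ray from that point meets only one cluster of them. A cluster is at most $2^{Ct}$ times as large as its atoms, so the Kakeya estimate is needed only at eccentricity $2^{-Ct}$. This replaces $2^{\eps(m+t)}$ by $2^{\eps t}$. The use of separated clusters to remove an $\eps$-loss goes back to Tao's work on the Bochner-Riesz and restriction problems \cite{Tao98,Tao99}. Finally, different values of $m$ correspond to different angular scales, and they are summed by real interpolation in $\theta$.

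Throughout, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$, the exponents and $\eps$, and $A\approx B$ means $A\lesssim B\lesssim A$. We write $\|\cdot\|_p$ for the norm of $L^p(\Rd)$, and $\HL$ for the Hardy-Littlewood maximal operator. A cube $z$ has center $c_z$ and side length $\ell_z$, and $\langle f\rangle_z$ is the mean value of $f$ on $z$. Dilates of cubes and balls are concentric. We denote by $\mathcal D_j$ the dyadic cubes of side $2^j$ and by $\mathbb E_j$ the corresponding conditional expectation. Interpolation of mixed norm estimates refers to the Riesz-Thorin theorem of \cite{BP}. We put
$$\gamma(p,q)=1+\frac{d-1}q-\frac dp,$$
so that the critical line is $\gamma(p,q)=0$.

\section{Localized estimates at a single scale}\label{sec:single}

In this section we obtain estimates in which the loss depends only on the size of the support. Fix a nonnegative $\varphi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}t)=1$ for $t>0$, and define
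$$A_jf(x,\theta)=\int_0^\infty\varphi(2^{-j}t)f(x-t\theta)\frac{dt}t.$$
By Minkowski's inequality, $A_j$ maps $L^p$ to $L^p(L^p)$ for $1\le p\le\infty$, uniformly in $j$. For fixed $\theta$, the multiplier of $A_j$ is $m(2^j\xi\cdot\theta)$, where $m$ is a Schwartz function on $\mathbb R$. The set $\{\theta:|\xi\cdot\theta|\le\lambda\}$ has measure $O(\lambda/|\xi|)$, so Plancherel's theorem gives
\begin{equation}\label{eq:L2}
\|A_jf\|^2_{L^2(L^2)}\lesssim\int_{\Rd}\frac{|\widehat f(\xi)|^2}{1+2^j|\xi|}\,d\xi.
\end{equation}

\begin{definition}[\bf Admissible exponent]
Let $2\le p_*\le d$ and $q_*=q_{p_*}$, where $q_d=\infty$. We call $p_*$ admissible if, for every $\eps>0$,
\begin{equation}\label{eq:adm}
\|A_0g\|_{L^{p_*}(L^{q_*})}\lesssim(\rho/\delta)^\eps\|g\|_{p_*}
\end{equation}
whenever $0<\delta\le\rho\le1$, and $g\ge0$ is constant on dyadic cubes of side $\delta$ and supported in a ball of radius $\rho$.
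\end{definition}

\begin{lemma}\label{lem:adm}
The exponent $(d+1)/2$ is admissible for $d\ge3$. Theorem B implies that $d$ is admissible.
\end{lemma}

\begin{proof}
By a translation we may assume that $g$ is supported in $B(0,\rho)$; the position of the grid will play no role. Then $A_0g(x,\theta)=0$ for $|x|>3$, and
\begin{equation}\label{eq:line}
A_0g(x,\theta)\le2\int_{\mathbb R}g(x+t\theta)\,dt=:2Xg(x,\theta).
\end{equation}
The X-ray estimate of Drury and Christ \cite{Dru,Chr84} states that
$$\Big(\int_{\Sd}\int_{\theta^\perp}|Xg(y,\theta)|^{d+1}\,dy\,d\theta\Big)^{1/(d+1)}\lesssim\|g\|_{(d+1)/2}.$$
Since $q_{(d+1)/2}=d+1$, H\"older's inequality on $B(0,3)$ proves the first assertion.

For the second we use a projective change of variables, following \cite{Tao99}. Let $c=1/(100d)$, and fix a power of two $\ell_0\le c/\sqrt d$. If $\delta\ge\ell_0$, then $\|g\|_\infty\lesssim\|g\|_d$ and \eqref{eq:adm} is trivial. If $\delta<\ell_0$ and $\rho>c$, we split $g$ over boundedly many dyadic cubes of side $\ell_0$. We may therefore assume that $\rho\le c$.

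Now $A_0g(x,\cdot)$ vanishes unless $1/4\le|x|\le3$. By symmetry, it suffices to prove that
\begin{equation}\label{eq:slice}
\int_{|x'|\le3}\sup_\theta A_0g((x',\tau),\theta)^d\,dx'\lesssim(\rho/\delta)^{\eps d}\|g\|_d^d,\qquad\frac1{4\sqrt d}\le\tau\le3.
\end{equation}
Fix $\tau$ and let $\pi(y)=y/(\tau-y_d)$. This map fixes the origin, has inverse $w\mapsto\tau w/(1+w_d)$, and is bi-Lipschitz on $B(0,c)$ with a constant $\Lambda$ depending only on $d$. Put
$$\pi_\rho=(2\sqrt d\Lambda\rho)^{-1}\pi,\qquad h=g\circ\pi_\rho^{-1},\qquad\eta=\delta/\rho.$$
Then $h$ is supported in $B(0,1/2)$ and $\rho\|h\|_d\approx\|g\|_d$.

Let $x=(x',\tau)$, and let $L=x+\mathbb R\theta$ be a line meeting $B(0,\rho)$. Then $\theta_d\ne0$ and
$$\pi(x+t\theta)=-\frac{x}{t\theta_d}-\frac\theta{\theta_d},$$
so $\pi_\rho$ maps $L\setminus\{x\}$ into a line parallel to $x$. Let $U$ be the union of those cubes of the grid which meet $L$ and on which $g\ne0$. Every point of $U$ is within distance $\sqrt d\delta$ of $L\cap B(0,\rho)$. Hence $\pi_\rho(U)$ lies in the $\eta$-neighborhood of a unit segment parallel to $x$. By \eqref{eq:line},
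$$A_0g(x,\theta)\lesssim\delta^{1-d}\int_Ug\lesssim\delta^{1-d}\rho^d\eta^{d-1}h^*_\eta(x/|x|)=\rho\,h_\eta^*(x/|x|).$$
The map $x'\mapsto x/|x|$ is injective, with Jacobian comparable to $1$ for $|x'|\le3$. So \eqref{eq:slice} follows from Theorem B.
\end{proof}

Until the end of Section \ref{sec:weak} we fix an admissible exponent $p_*$. Let $\triangle$ be the open triangle with vertices
$$(1,1),\qquad(1/2,1/2),\qquad(1/p_*,1/q_*).$$
The function $\gamma$ is affine in $(1/p,1/q)$ and takes the values $0$, $1/2$, $0$ at these vertices. Thus $1<p<q<\infty$ and $0<\gamma(p,q)<1/2$ whenever $(1/p,1/q)\in\triangle$.

\begin{lemma}\label{lem:local}
Let $(1/p,1/q)\in\triangle$ and $\eps>0$. Let $j\in\mathbb Z$, let $s\ge0$ be an integer, and let $1\le L\le2^s$. Suppose that $U$ is a union of cubes of $\mathcal D_{j-s}$ contained in a ball of radius $L2^{j-s}$. If $a\in L^p$ is supported in $U$ and $\mathbb E_{j-s}a=0$, then
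$$\|A_ja\|_{L^p(L^q)}\lesssim L^\eps2^{-s\gamma(p,q)}\|a\|_p.$$
\end{lemma}

\begin{proof}
We may assume that $j=0$ and $\eps<\gamma(p,q)$. For $k\ge s$ put
$$b_k=(\mathbb E_{-k-1}-\mathbb E_{-k})(f\chi_U),\qquad W_kf=A_0b_k.$$
Then $W_k:L^1\to L^1(L^1)$ has norm $O(1)$. Since $b_k$ is supported in $U$, inequality \eqref{eq:adm} shows that $W_k:L^{p_*}\to L^{p_*}(L^{q_*})$ has norm $O((L2^{k-s})^\eps)$.

The function $b_k$ has integral zero on each cube of $\mathcal D_{-k}$. By Poincar\'e's inequality and duality, its Sobolev norm satisfies $\|b_k\|_{H^{-1}}\lesssim2^{-k}\|b_k\|_2$. Hence \eqref{eq:L2} and the Cauchy-Schwarz inequality give
$$\|W_kf\|_{L^2(L^2)}^2\lesssim\|b_k\|_{H^{-1}}\|b_k\|_2\lesssim2^{-k}\|f\|_2^2.$$
Interpolating the three estimates, we obtain
$$\|W_kf\|_{L^p(L^q)}\lesssim(L2^{k-s})^\eps2^{-k\gamma(p,q)}\|f\|_p.$$
Since $A_0a=\sum_{k\ge s}W_ka$, the lemma follows by summation.
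\end{proof}

\section{$L^p(L^q)$ estimates off the critical line}\label{sec:sum}

We next sum over the scales. Define
$$\Pi F(x)=\int_{\Sd}F(x,\omega)\,d\omega,\qquad S_j=(I-\Pi)A_j.$$
For a sequence of functions $(F_j)$ put
$$\Sigma^*(F_j)=\sup_{l\le l'}\Big|\sum_{j=l}^{l'}F_j\Big|,$$
where the summation index is always $j$. The operator that we shall estimate is
$$S^*f=\Sigma^*(S_jf).$$

We decompose it in frequency as in \cite{DR}. Let $\phi$ be a Schwartz function with $\widehat\phi(\xi)=1$ for $|\xi|\le1$ and $\widehat\phi(\xi)=0$ for $|\xi|\ge2$. Let $P_j$ have the multiplier $\widehat\phi(2^j\xi)$, and put
$$\Delta_j=P_j-P_{j+1},\qquad\widetilde\Delta_j=P_{j-1}-P_{j+2},$$
so that $\Delta_j=\widetilde\Delta_j\Delta_j$. With $Q_{j,0}=P_j$ and $Q_{j,k}=\Delta_{j-k}$ for $k\ge1$, we have $\sum_{k\ge0}Q_{j,k}=I$ for each $j$. We write $\|(f_j)\|_{L^p(\ell^2)}=\|(\sum_j|f_j|^2)^{1/2}\|_p$. We use freely the Fefferman-Stein inequality, that is, the boundedness of $\HL$ on $L^p(\ell^2)$ for $1<p<\infty$.

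The first lemma is standard.

\begin{lemma}\label{lem:CZ}
Let $\psi^\theta$, $\theta\in\Sd$, be a measurable family of functions with integral zero such that $|\psi^\theta(x)|+|\nabla\psi^\theta(x)|\lesssim(1+|x|)^{-d-2}$. Put $\psi_j^\theta(x)=2^{-jd}\psi^\theta(2^{-j}x)$. For $1<p,q<\infty$,
\begin{align}
\big\|\Sigma^*\big(\psi_j^\theta*F_j(\cdot,\theta)\big)\big\|_{L^p(L^q)}&\lesssim\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^p(L^q)},\label{eq:CZ1}\\
\|\Sigma^*(\psi_j^\theta*f)\|_{L^p(L^q)}&\lesssim\|f\|_p.\label{eq:CZ2}
\end{align}
\end{lemma}

\begin{proof}
By monotone convergence we may restrict $j$ to a finite interval. The maps $(F_j)\mapsto\sum_j\psi^\theta_j*F_j$ and $f\mapsto\sum_j\psi^\theta_j*f$ are Calder\'on-Zygmund operators, the first acting on $\ell^2$-valued functions. Their constants are independent of $\theta$ and of the interval. Their partial sums differ from truncated singular integrals by at most a constant times the maximal function of the norm of the input. So the maximal partial sums are bounded on $L^q(w)$ for every Muckenhoupt weight $w$ of exponent $q$, uniformly in $\theta$. Integrate the $q$-th powers in $\theta$ and apply Rubio de Francia's extrapolation theorem. See \cite[Chapters IV and V]{GR} for these facts.
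\end{proof}

The next lemma sums the scales when $p\ge2$. Its proof is a version of the martingale argument for Rosenthal's inequality \cite{Ros,Bur}. The point is that the conditional second moments have a bound independent of $\theta$.

\begin{lemma}\label{lem:ros}
Let $(1/p,1/q)$ lie on the open segment joining $(1/2,1/2)$ to $(1/p_*,1/q_*)$. For $k\ge1$ and $\eps>0$,
$$\Big\|\Big(\sum_j|A_j\Delta_{j-k}f_j|^2\Big)^{1/2}\Big\|_{L^p(L^q)}\lesssim2^{k\eps}\|(f_j)\|_{L^p(\ell^2)}.$$
\end{lemma}

\begin{proof}
Here $2\le p<q<\infty$. We first note that
\begin{equation}\label{eq:step}
\|A_j\mathbb E_{j-k}g\|_{L^p(L^q)}\lesssim2^{k\eps}\|g\|_p.
\end{equation}
Indeed, take $j=0$ and split $|\mathbb E_{-k}g|$ over dyadic cubes of a small fixed size. The images of the pieces have bounded overlap in $x$, so \eqref{eq:adm} gives \eqref{eq:step} at $(p_*,q_*)$. Now interpolate with the trivial bound at $(2,2)$.

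We may assume that finitely many $f_j$ are nonzero. At the cost of a factor $k$, we restrict $j$ to one residue class modulo $k$. Put
$$g_j=\sum_{z\in\mathcal D_{j-k}}\Big(\sup_{3z}|\Delta_{j-k}f_j|\Big)\chi_z,\qquad G_j(\cdot,\theta)=\mathbb E_{j-k}\big(A_jg_j(\cdot,\theta)\big).$$
Then $g_j\lesssim\HL f_j$. If $x$ and $x'$ lie in the same cube of $\mathcal D_{j-k}$, then $|\Delta_{j-k}f_j(x-t\theta)|\le g_j(x'-t\theta)$. Therefore $|A_j\Delta_{j-k}f_j|\le G_j$. By Minkowski's inequality, \eqref{eq:step} and $p\ge2$,
\begin{equation}\label{eq:ros1}
\sum_j\|G_j\|^p_{L^p(L^q)}\lesssim2^{k\eps p}\sum_j\|g_j\|_p^p\lesssim2^{k\eps p}\|(f_j)\|^p_{L^p(\ell^2)}.
\end{equation}
By the Cauchy-Schwarz inequality, for every $\theta$,
\begin{equation}\label{eq:ros2}
\mathbb E_j\big(G_j(\cdot,\theta)^2\big)\lesssim w_j:=\sum_{Q\in\mathcal D_j}\langle g_j^2\rangle_{5Q}\chi_Q.
\end{equation}
Let $a=p/2$ and $b=q/2$, so that $1\le a<b$. Since $\int w_jh\lesssim\int g_j^2\HL h$ for $h\ge0$, duality gives
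\begin{equation}\label{eq:ros3}
\Big\|\sum_jw_j\Big\|_a\lesssim\Big\|\sum_jg_j^2\Big\|_a\lesssim\|(f_j)\|^2_{L^p(\ell^2)}.
\end{equation}

For nonnegative functions $U,V$ on $\Sd$ we have $(U+V)^b\le U^b+CU^{b-1}V+CV^b$. The function $t\mapsto t^{a/b}$ is concave and subadditive. Hence
\begin{equation}\label{eq:conc}
\|U+V\|_{L^b}^a-\|U\|_{L^b}^a\lesssim\|U\|_{L^b}^{a-b}\int_{\Sd}U^{b-1}V\,d\theta+\|V\|_{L^b}^a,
\end{equation}
where the first term on the right is zero if $U=0$.

Let $Y=\sum_iG_i^2$ and $Y_j=\sum_{i>j}G_i^2$. Since $i>j$ implies $i-k\ge j$, the function $Y_j(\cdot,\theta)$ is constant on the cubes of $\mathcal D_j$. Apply \eqref{eq:conc} with $U=Y_j(x,\cdot)$ and $V=G_j(x,\cdot)^2$, and integrate in $x$. In the first term on the right we may then replace $G_j^2$ by $\mathbb E_j(G_j^2)$ and use \eqref{eq:ros2}. Since $\int U^{b-1}d\theta\le\|U\|_{L^b}^{b-1}$ and $Y_j\le Y$, summation in $j$ and H\"older's inequality yield
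$$\|Y\|^a_{L^a(L^b)}\lesssim\|Y\|_{L^a(L^b)}^{a-1}\Big\|\sum_jw_j\Big\|_a+\sum_j\|G_j\|_{L^p(L^q)}^p.$$
The left side is finite. So \eqref{eq:ros1} and \eqref{eq:ros3} imply that $\|Y\|_{L^a(L^b)}\lesssim2^{2k\eps}\|(f_j)\|^2_{L^p(\ell^2)}$. As $\eps$ is arbitrary, the factor $k$ is harmless.
\end{proof}

\begin{lemma}\label{lem:multi}
Let $(1/p,1/q)\in\triangle$. For $k\ge0$ and $\eps>0$,
$$\|\Sigma^*(S_jQ_{j,k}f_j)\|_{L^p(L^q)}\lesssim2^{-k(\gamma(p,q)-\eps)}\|(f_j)\|_{L^p(\ell^2)}.$$
\end{lemma}

\begin{proof}
For fixed $\theta$, the kernel of $S_0P_0$ is a Schwartz function with integral zero, with bounds independent of $\theta$. So the case $k=0$ follows from \eqref{eq:CZ1}.

Let $k\ge1$. Since $\Pi$ is a positive contraction on $L^q(\Sd)$, we may replace $S_j$ by $A_j$. We have $A_j\Delta_{j-k}=\widetilde\Delta_{j-k}A_j\Delta_{j-k}$. By \eqref{eq:CZ1}, it suffices to estimate the norm $N_k(p,q)$ of the map
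$$(f_j)\mapsto(A_j\Delta_{j-k}f_j),\qquad L^p(\ell^2)\to L^p(L^q(\ell^2)).$$
The Fefferman-Stein inequality, on lines parallel to $\theta$ and then on $\Rd$, gives $N_k(a,a)\lesssim1$ for $1<a<2$. By \eqref{eq:L2}, $N_k(2,2)\lesssim2^{-k/2}$. Lemma \ref{lem:ros} gives the bound $2^{k\eps}$ at points arbitrarily close to $(1/p_*,1/q_*)$. Write $(1/p,1/q)$ as a convex combination of $(1/a,1/a)$, $(1/2,1/2)$ and one of these points. As the first and the third point tend to the vertices of $\triangle$, the coefficient of $(1/2,1/2)$ tends to $2\gamma(p,q)$. The lemma follows by interpolation.
\end{proof}

We draw two consequences. The first will handle the good part of $f$.

\begin{lemma}\label{lem:strong}
If $(1/p,1/q)\in\triangle$, then $\|S^*f\|_{L^p(L^q)}\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
Almost everywhere, $S^*f\le\sum_{k\ge0}\Sigma^*(S_jQ_{j,k}f)$. For $k=0$ use \eqref{eq:CZ2}. For $k\ge1$ use Lemma \ref{lem:multi} with $f_j=\widetilde\Delta_{j-k}f$ and $\eps<\gamma(p,q)$, together with the Littlewood-Paley inequality.
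\end{proof}

By a \emph{family of atoms} we mean functions $(a_z)_{z\in\mathcal Z}$, indexed by a finite set of pairwise disjoint dyadic cubes, such that $|a_z|\le\chi_z$ and $\int a_z=0$. For such a family and $s\in\mathbb Z$ we put
\begin{equation}\label{eq:Fs}
B_i=\sum_{z\in\mathcal Z\cap\mathcal D_i}a_z,\qquad F_s=\Sigma^*(S_jB_{j-s}),\qquad\nu(\mathcal Z)=\sum_{z\in\mathcal Z}|z|.
\end{equation}

\begin{lemma}\label{lem:atoms}
Let $(1/p,1/q)\in\triangle$. For $s\ge0$ and $\eps>0$,
$$\|F_s\|_{L^p(L^q)}\lesssim2^{-s(\gamma(p,q)-\eps)}\nu(\mathcal Z)^{1/p}.$$
\end{lemma}

\begin{proof}
The $B_i$ have disjoint supports, so $\|(B_i)\|_{L^p(\ell^2)}\le\nu(\mathcal Z)^{1/p}$. For $k\ge s$ apply Lemma \ref{lem:multi} with $f_j=B_{j-s}$. For $k<s$ we have $Q_{j,k}=Q_{j,k}P_{j-k-1}$, and we apply it with $f_j=P_{j-k-1}B_{j-s}$. In this case the cancellation of the atoms and the mean value theorem give $|f_j|\lesssim2^{k-s}\HL B_{j-s}$. Thus, with $\gamma=\gamma(p,q)$,
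$$\|F_s\|_{L^p(L^q)}\lesssim\sum_{k\ge0}\min\{1,2^{k-s}\}2^{-k(\gamma-\eps)}\nu(\mathcal Z)^{1/p}.$$
We may assume that $0<\gamma-\eps<1/2$, and then the sum has the required size.
\end{proof}

\section{The weak type estimate on the critical line}\label{sec:weak}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:S}
Let $1<p<p_*$, $q=q_p$ and $u>p$. Then
$$\|S^*f\|_{L^{p,\infty}(L^{q,u})}\lesssim\|f\|_p.$$
\end{theorem}

\subsection{Removal of the $\eps$-loss}
The main step is to replace the factor $2^{s\eps}$ in Lemma \ref{lem:atoms} by one that is independent of $s$.

\begin{lemma}\label{lem:key}
Let $(a_z)_{z\in\mathcal Z}$ be a family of atoms, and let $s\ge0$ and $N\ge2$ be integers. There is a set $E\subset\Rd$ with
\begin{equation}\label{eq:E}
|E|\lesssim N^{-1}2^{sd}\nu(\mathcal Z)
\end{equation}
such that, for all $(1/p,1/q)\in\triangle$ and $\eps>0$,
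\begin{equation}\label{eq:key}
\|\chi_{\Rd\setminus E}F_s\|_{L^p(L^q)}\lesssim N^\eps2^{-s\gamma(p,q)}\nu(\mathcal Z)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
If $2^s<100dN^3$, take $E=\emptyset$ and use Lemma \ref{lem:atoms}. So we assume that
\begin{equation}\label{eq:slarge}
2^s\ge100dN^3.
\end{equation}
After splitting $\mathcal Z$ into five subfamilies, we may also assume that distinct side lengths differ by a factor of at least $32$. Let $F_s^0=\Sigma^*(A_jB_{j-s})$. Since $F_s\le(I+\Pi)F^0_s$ and $\Pi$ acts only on $\theta$, it suffices to prove \eqref{eq:key} for $F_s^0$.

For $z\in\mathcal Z$ put
$$\rho_z=2^s\ell_z=2^{j(z)},\qquad R_z=B(c_z,3\rho_z),\qquad V_z=A_{j(z)}a_z.$$
Then $\sum_z\rho_z^d=2^{sd}\nu(\mathcal Z)$. If $V_z(x,\theta)\ne0$, then $x-t\theta\in z$ for some $t\in[\rho_z/2,2\rho_z]$, and in particular
\begin{equation}\label{eq:support}
\rho_z/4\le|x-c_z|<3\rho_z.
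\end{equation}
We divide the rest of the proof into four steps.

\smallskip
{\bf Step 1. Bounding the number of neighbors.}
Let
$$E_1=\Big\{x:\,\sum_{z\in\mathcal Z}\chi_{3R_z}(x)>N\Big\}.$$
By Chebyshev's inequality $E_1$ satisfies \eqref{eq:E}. Let $\mathcal Z'$ be the set of cubes $z$ with $R_z\not\subset E_1$. By \eqref{eq:support}, the other cubes contribute nothing outside $E_1$. For $z\in\mathcal Z'$ define
$$\mathcal N(z)=\{z'\in\mathcal Z':\,\ell_{z'}\ge\ell_z,\ R_{z'}\cap R_z\ne\emptyset\}.$$
Every $z'\in\mathcal N(z)$ satisfies $R_z\subset3R_{z'}$. Evaluating at a point of $R_z\setminus E_1$, we find that
\begin{equation}\label{eq:neigh}
\#\mathcal N(z)\le N.
\end{equation}

\smallskip
{\bf Step 2. Clusters.}
Join two cubes $z,z'\in\mathcal Z'$ by an edge if $\ell_z=\ell_{z'}$ and $|c_z-c_{z'}|\le N^2\ell_z$. We call the connected components of this graph clusters.

A cluster has at most $N$ elements. Otherwise it contains a connected set of $N+1$ cubes. If $z$ is one of them, all their centers are within $N^3\ell_z\le\rho_z$ of $c_z$. They then all belong to $\mathcal N(z)$, contrary to \eqref{eq:neigh}.

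It follows that the cubes of a cluster $\mathcal C$ have a common side length $2^{j(\mathcal C)-s}$ and lie in a ball of radius $2dN^32^{j(\mathcal C)-s}$. Put $a_{\mathcal C}=\sum_{z\in\mathcal C}a_z$. By \eqref{eq:slarge} we may apply Lemma \ref{lem:local} with $L=2dN^3$, and we obtain
\begin{equation}\label{eq:cluster}
\|A_{j(\mathcal C)}a_{\mathcal C}\|_{L^p(L^q)}\lesssim N^\eps2^{-s\gamma(p,q)}\nu(\mathcal C)^{1/p}.
\end{equation}

\smallskip
{\bf Step 3. Each ray meets one cluster.}
For $z\in\mathcal Z'$ and $z'\in\mathcal N(z)\setminus\{z\}$, let $T(z,z')$ be the set of points of $R_z$ within distance $9\sqrt dN^{-2}\rho_z$ of the line through $c_z$ and $c_{z'}$. Since $d\ge2$, we have $|T(z,z')|\lesssim N^{-2}\rho_z^d$. Let $E_2$ be the union of these sets. By \eqref{eq:neigh}, $|E_2|\lesssim N^{-1}\sum_z\rho_z^d$. Therefore $E=E_1\cup E_2$ satisfies \eqref{eq:E}.

We claim that if $x\notin E$ and $V_z(x,\theta)V_{z'}(x,\theta)\ne0$, then $z$ and $z'$ lie in the same cluster. We may assume that $z\ne z'$ and $\ell_z\le\ell_{z'}$. By \eqref{eq:support}, both cubes are in $\mathcal Z'$ and $z'\in\mathcal N(z)$. The line $x+\mathbb R\theta$ contains points $y\in z$ and $y'\in z'$, with $|x-y|\le2\rho_z$.

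Suppose that $|c_z-c_{z'}|>N^2\ell_{z'}$. The vectors $y'-y$ and $c_{z'}-c_z$ differ by at most $\sqrt d\ell_{z'}$, so the corresponding unit vectors differ by at most $2\sqrt dN^{-2}$. The distance from $x$ to the line through the centers is then at most
$$\sqrt d\ell_z+4\sqrt dN^{-2}\rho_z\le9\sqrt dN^{-2}\rho_z.$$
This gives $x\in T(z,z')\subset E$, a contradiction. Hence $|c_z-c_{z'}|\le N^2\ell_{z'}$.

If $\ell_z<\ell_{z'}$, then $\rho_z\le\rho_{z'}/32$, and \eqref{eq:support} and \eqref{eq:slarge} give
$$|c_z-c_{z'}|\ge\frac{\rho_{z'}}4-3\rho_z\ge\frac5{32}2^s\ell_{z'}>N^2\ell_{z'},$$
which is again a contradiction. So $z$ and $z'$ are joined by an edge, and the claim is proved.

\smallskip
{\bf Step 4. Conclusion.}
By Step 3, for $x\notin E$ and every $\theta$, at most one cluster contributes to $F^0_s(x,\theta)$. Hence
$$F_s^0(x,\theta)^q=\sum_{\mathcal C}|A_{j(\mathcal C)}a_{\mathcal C}(x,\theta)|^q.$$
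Integrate in $\theta$, raise to the power $p/q<1$, and integrate in $x$. This gives
$$\|\chi_{\Rd\setminus E}F^0_s\|^p_{L^p(L^q)}\le\sum_{\mathcal C}\|A_{j(\mathcal C)}a_{\mathcal C}\|^p_{L^p(L^q)},$$
and \eqref{eq:key} follows from \eqref{eq:cluster}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:S}}
We need a summation lemma for Lorentz spaces on the sphere.

\begin{lemma}[\cite{BL}]\label{lem:J}
Let $1\le q_0<q<q_1<\infty$ and $1\le u<\infty$. Let $\sigma_m>0$ satisfy $\sigma_{m+1}\le\sigma_m/2$. Then
$$\Big\|\sum_mU_m\Big\|_{L^{q,u}}^u\lesssim\sum_m\sum_{i=0,1}\big(\sigma_m^{1/q-1/q_i}\|U_m\|_{L^{q_i}}\big)^u.$$
\end{lemma}

This is the $J$-method for the identity $(L^{q_0},L^{q_1})_{\vartheta,u}=L^{q,u}$, where $1/q=(1-\vartheta)/q_0+\vartheta/q_1$; see \cite[Sections 3.2, 3.3 and 5.3]{BL}. One uses the parameters $\sigma_m^{1/q_0-1/q_1}$, of which boundedly many lie in each dyadic interval.

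\begin{proof}[Proof of Theorem \ref{thm:S}]
We may assume that $f$ is a finite linear combination of characteristic functions of dyadic cubes. Indeed, if $l$ and $l'$ are restricted to a finite interval, then $S^*$ is continuous from $L^p$ to $L^p(L^p)$. The general case then follows by passing to an almost everywhere convergent subsequence, Fatou's lemma and monotone convergence. By homogeneity, it suffices to prove that
\begin{equation}\label{eq:goal}
\big|\{x:\,\|S^*f(x,\cdot)\|_{L^{q,u}}>1\}\big|\lesssim\|f\|_p^p.
\end{equation}

The point $(1/p,1/q)$ lies on the open edge of $\triangle$ where $\gamma=0$. We can therefore choose $p_1\in(p,u)$ close to $p$, and then $q_0<q<q_1$ close to $q$, such that $(1/p_1,1/q_i)\in\triangle$ for $i=0,1$. Since $L^{q,p_1}\subset L^{q,u}$, we may replace $u$ by $p_1$ in \eqref{eq:goal}. We equip $L^{q,p_1}$ with an equivalent norm. With $\beta=d/p-d/p_1>0$, we have
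\begin{equation}\label{eq:gamma}
\gamma(p_1,q_i)=\beta+(d-1)\Big(\frac1{q_i}-\frac1q\Big).
\end{equation}

For $m\ge0$ let $\mathcal Z_m$ be the set of maximal dyadic cubes $z$ with $\langle|f|\rangle_z>2^{md/p}$. These sets are finite, and they are empty for large $m$. Put $\mu_m=2^{md}\nu(\mathcal Z_m)$. The $L^p$ boundedness of the dyadic maximal operator gives
\begin{equation}\label{eq:mu}
\sum_{m\ge0}\mu_m\lesssim\|f\|_p^p.
\end{equation}
Let $g_m$ equal $\langle f\rangle_z$ on each $z\in\mathcal Z_m$, and $f$ elsewhere. Then $|g_m|\le2^d2^{md/p}$. The difference $g_{m+1}-g_m$ is supported in the cubes of $\mathcal Z_m$ and has integral zero on each of them. Thus
$$f=g_0+C\sum_{m\ge0}2^{md/p}\sum_{z\in\mathcal Z_m}a_{m,z},$$
where each $(a_{m,z})_{z\in\mathcal Z_m}$ is a family of atoms. Let $F_{m,s}$ be the function \eqref{eq:Fs} associated with this family. Then
\begin{equation}\label{eq:split}
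S^*f\le S^*g_0+C\sum_{m\ge0}\sum_{s\in\mathbb Z}2^{md/p}F_{m,s}.
\end{equation}

\smallskip
\noindent{\bf Contribution of $g_0$.}
On the sphere, $L^{q_1}\subset L^{q,p_1}$. Lemma \ref{lem:strong} and the bound $|g_0|\le2^d$ give
\begin{equation}\label{eq:good}
\|S^*g_0\|^{p_1}_{L^{p_1}(L^{q,p_1})}\lesssim\|g_0\|_{p_1}^{p_1}\lesssim\|g_0\|_p^p\le\|f\|_p^p.
\end{equation}

\smallskip
\noindent{\bf Contribution of $s\le m$.}
For these terms, $F_{m,s}(x,\cdot)=0$ unless $x$ belongs to
$$E_0=\bigcup_{m\ge0}\bigcup_{z\in\mathcal Z_m}2^{m+3}z.$$
By \eqref{eq:mu}, $|E_0|\lesssim\|f\|_p^p$.

\smallskip
\noindent{\bf Contribution of $s>m$.}
Write $s=m+t$ with $t\ge1$. Apply Lemma \ref{lem:key} to $\mathcal Z_m$ with $N=2^{(d+1)t}$. We obtain sets $E_{m,t}$ with $|E_{m,t}|\lesssim2^{-t}\mu_m$. Hence
\begin{equation}\label{eq:Etotal}
E=E_0\cup\bigcup_{m\ge0,\,t\ge1}E_{m,t}\quad\text{satisfies}\quad|E|\lesssim\|f\|_p^p.
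\end{equation}
Put
$$U_{m,t}=2^{md/p}\chi_{\Rd\setminus E}F_{m,m+t},\qquad\sigma_{m,t}=2^{-(m+t)(d-1)}.$$
By \eqref{eq:key} with $\eps=\beta/(2d+2)$, and by \eqref{eq:gamma}, we have for $i=0,1$
\begin{align*}
\sigma_{m,t}^{1/q-1/q_i}\|U_{m,t}\|_{L^{p_1}(L^{q_i})}&\lesssim2^{md/p}\,2^{t\beta/2}\,2^{-(m+t)\beta}\,(2^{-md}\mu_m)^{1/p_1}\\
&=2^{-t\beta/2}\mu_m^{1/p_1}.
\end{align*}
Fix $t$, apply Lemma \ref{lem:J} with $u=p_1$ at each point $x$, and integrate. With \eqref{eq:mu}, this gives
$$\Big\|\sum_{m\ge0}U_{m,t}\Big\|_{L^{p_1}(L^{q,p_1})}\lesssim2^{-t\beta/2}\Big(\sum_{m\ge0}\mu_m\Big)^{1/p_1}\lesssim2^{-t\beta/2}\|f\|_p^{p/p_1}.$$
Summing in $t$ and using \eqref{eq:split} and \eqref{eq:good}, we arrive at
$$\int_{\Rd\setminus E}\|S^*f(x,\cdot)\|^{p_1}_{L^{q,p_1}}\,dx\lesssim\|f\|_p^p.$$
Now \eqref{eq:goal} follows from Chebyshev's inequality and \eqref{eq:Etotal}.
\end{proof}

\section{Proofs of Theorems \ref{thm:T} and \ref{thm:H} and of the corollaries}\label{sec:proofs}

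Let $1<p<d$, $q=q_p$ and $r=r_p$. By Lemma \ref{lem:adm} there is an admissible exponent $p_*>p$. We take $p_*=(d+1)/2$ if $d\ge3$ and $p<(d+1)/2$, and $p_*=d$ otherwise.

\subsection{Proof of \eqref{eq:T} and \eqref{eq:H}}
Define
$$Rf(x,\theta)=S^*f(x,\theta)+S^*(|f|)(x,\theta)+\HL f(x).$$
By Theorem \ref{thm:S}, $\|Rf\|_{L^{p,\infty}(L^{q,u})}\lesssim\|f\|_p$ for $u>p$. Polar coordinates give $\Pi A_j|f|\lesssim\HL f$, and hence
\begin{equation}\label{eq:MR}
Mf\lesssim\sup_jA_j|f|\lesssim Rf.
\end{equation}
For $0<a<b$, the function $\chi_{(a,b)}(t)-\sum_{a\le2^j\le b}\varphi(2^{-j}t)$ is bounded by $1$ and supported in $[a/2,2a]\cup[b/2,2b]$. By \eqref{eq:MR},
$$\Big|\int_a^bf(x-t\theta)\frac{dt}t-\sum_{a\le2^j\le b}\Pi A_jf(x)\Big|\lesssim Rf(x,\theta).$$
The sum on the left does not depend on $\theta$. It disappears when we subtract the expressions for $\theta$ and $-\theta$. By \eqref{eq:cancel}, it also disappears when we integrate against $\Omega(x,\cdot)$. Therefore
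$$|Hf(x,\theta)|\le H^*f(x,\theta)\lesssim Rf(x,\theta)+Rf(x,-\theta),$$
and
\begin{equation}\label{eq:TR}
T_\Omega^*f(x)\lesssim\int_{\Sd}|\Omega(x,\theta)|Rf(x,\theta)\,d\theta\lesssim\|\Omega(x,\cdot)\|_{L^{r,v}}\|Rf(x,\cdot)\|_{L^{q,v'}}.
\end{equation}
This proves \eqref{eq:H} for $u>p$, and \eqref{eq:T} because $v'>p$.

By \eqref{eq:MR}, the truncated integrals defining $T_\Omega^*f(x)$ converge absolutely wherever the right side of \eqref{eq:TR} is finite. For $f\in C_c^1(\Rd)$ the principal value exists everywhere, by \eqref{eq:cancel}. Density and \eqref{eq:T} give its existence almost everywhere for $f\in L^p$.

\subsection{Sharpness of the Lorentz exponents}
We begin with a single ball. Let $f=\delta^{-d/p}\chi_{B(y,\delta)}$ and $\rho=|x-y|\ge4\delta$. The cap
$$\Gamma=\Big\{\theta\in\Sd:\,\Big|\theta-\frac{x-y}\rho\Big|\le\frac\delta{2\rho}\Big\}$$
has measure $\sigma\approx(\delta/\rho)^{d-1}$. For $\theta\in\Gamma$ and $|t-\rho|<\delta/2$, the point $x-t\theta$ lies in $B(y,\delta)$. Since $\gamma(p,q)=0$, it follows that
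\begin{equation}\label{eq:ball}
\min\{Hf(x,\theta),Mf(x,\theta)\}\gtrsim\delta^{1-d/p}\rho^{-1}\approx\rho^{-d/p}\sigma^{-1/q},\qquad\theta\in\Gamma.
\end{equation}
Recall also that, for odd $\Omega(x,\cdot)$, $T_\Omega f(x)$ is a fixed positive multiple of $\int\Omega(x,\theta)Hf(x,\theta)\,d\theta$.

Let $J$ be a large integer, and let $y_1,\dots,y_{J^d}$ be the points of $\{1,\dots,J\}^d$. Choose a compact set $X_J\subset[1,J]^d$ with $|X_J|\ge J^d/2$ that meets no line through two of these points. By compactness, for all small $\kappa>0$, no line through a point of $X_J$ meets two of the balls $B(y_m,\kappa)$, and ${\rm dist}(y_m,X_J)\ge4\kappa$ for all $m$. Put
$$\delta_m=\kappa^m,\qquad f_J=\sum_m\delta_m^{-d/p}\chi_{B(y_m,\delta_m)},$$
so that $\|f_J\|_p^p\approx J^d$.

For $x\in X_J$, let $\rho_m$, $\Gamma_m$ and $\sigma_m$ be associated with the ball $B(y_m,\delta_m)$ as above. The caps $\pm\Gamma_m$ are pairwise disjoint, and \eqref{eq:ball} holds for $f_J$ on each $\Gamma_m$. If $\kappa$ is small enough, then $\sigma_{m+1}\le\sigma_m/2$ for all $m$ and all $x\in X_J$. Counting lattice points in dyadic annuli gives
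$$\lambda(x):=\sum_m\rho_m^{-d}\gtrsim\log J.$$
For $x\in X_J$ define the odd function
$$\Omega(x,\cdot)=\lambda(x)^{-1/p'}\sum_m\rho_m^{-d/p'}\sigma_m^{-1/r}\big(\chi_{\Gamma_m}-\chi_{-\Gamma_m}\big).$$
Lemma \ref{lem:J}, with $(r,p')$ in place of $(q,u)$, shows that $\|\Omega(x,\cdot)\|_{L^{r,p'}}\lesssim1$. By \eqref{eq:ball},
\begin{equation}\label{eq:lower}
\min\Big\{T_\Omega f_J(x),\int_{\Sd}|\Omega(x,\theta)|Mf_J(x,\theta)\,d\theta\Big\}\gtrsim\lambda(x)^{1/p}\gtrsim(\log J)^{1/p}.
\end{equation}
By H\"older's inequality, the $L^{q,p}$ norms of $Hf_J(x,\cdot)$, $H^*f_J(x,\cdot)$ and $Mf_J(x,\cdot)$ are therefore at least $c(\log J)^{1/p}$ on $X_J$. Since $|X_J|\approx\|f_J\|_p^p$, inequality \eqref{eq:H} fails for $u=p$, and hence for all $u\le p$. This completes the proof of Theorem \ref{thm:H}.

Finally, translate the configurations for different $J$ so that the sets $X_J$ are disjoint. Define $\Omega(x,\cdot)$ as above on each of them, and let it be zero for all other $x$. Then $\Omega\in L^\infty\times L^{r,p'}$, while \eqref{eq:lower} gives $\|T_\Omega f_J\|_{L^{p,\infty}}\gtrsim(\log J)^{1/p}\|f_J\|_p$ for all large $J$. This completes the proof of Theorem \ref{thm:T}.\qed

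\subsection{Proof of Corollary \ref{cor:growth}}
Fix an admissible $p_*>p_0$, and $p_1>p_0$ with $(1/p_1,1/q_{p_0})\in\triangle$. By Theorem \ref{thm:T}, $T_\Omega^*$ is of weak type $(p_0,p_0)$. By \eqref{eq:TR} with $v=r$ and Lemma \ref{lem:strong}, it is bounded on $L^{p_1}$. Both bounds are uniform in $\Omega$. For $p$ close to $p_0$, the Marcinkiewicz interpolation theorem gives
$$\|T_\Omega^*\|_{L^p\to L^p}\lesssim(p-p_0)^{-1/p}\approx(p-p_0)^{-1/p_0}.$$

For the lower bound take $f=\chi_{B(0,1)}$. With the notation of \eqref{eq:ball}, let $\Omega(x,\cdot)=(2\sigma)^{-1/r}(\chi_\Gamma-\chi_{-\Gamma})$ for $|x|\ge4$, and $\Omega(x,\cdot)=0$ otherwise. Inequality \eqref{eq:ball}, with $p_0$ in place of $p$, gives $T_\Omega f(x)\gtrsim|x|^{-d/p_0}$ for $|x|\ge4$. Hence $\|T_\Omega f\|_p\gtrsim(p-p_0)^{-1/p}$.\qed

\subsection{Proof of Corollary \ref{cor:star}}
Let $\rho(\theta)$ be the radial function of $K$. Then $\|\rho^d\|_{L^1}\approx|K|$ and $\|\rho^d\|_{L^\infty}\le e(K)|K|$, so that $\|\rho^d\|_{L^r}\lesssim e(K)^{1/q}|K|$. In polar coordinates,
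$$\int_K|f(x-y)|\,dy\lesssim\int_{\Sd}\rho(\theta)^dMf(x,\theta)\,d\theta\lesssim e(K)^{1/q}|K|\,\|Mf(x,\cdot)\|_{L^q}.$$
The corollary now follows from Theorem \ref{thm:H}.\qed

\end{document}
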